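\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks,citecolor=blue}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\h}{\mathfrak{h}}

\title{A Short Proof that Balanced Measures are Cubical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bader and Taller showed that if a probability measure on a second countable,
locally open-convex, compact median algebra is the law of the median of three
independent samples from itself, then it is the uniform measure on a cube.
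We give a short proof of this theorem, starting from the axioms of a median
algebra. A covering argument produces the coordinates of the cube, and the
polynomial formula for the majority of three signs shows that they are
independent.
\end{abstract}

\maketitle

\section{Introduction}

A {\em median algebra} is a set with a ternary operation $m$ modelled on the
majority vote. Trees, distributive lattices and CAT(0) cube complexes all carry
such an operation, and {\em compact} median algebras enter geometric group
theory as their compactifications, see \cite{rol98,fio20}.

In order to study group actions on a second countable compact median algebra
$M$, Bader and Taller \cite{bt21} introduced the {\em self-median operator} on
its Borel probability measures,
\[ \Phi:\Prob(M)\to\Prob(M), \quad \Phi(\mu)=m_*(\mu^3), \]
and called $\mu$ {\em balanced} if $\Phi(\mu)=\mu$.
The model example is the uniform measure
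$\lambda=(\half\delta_{-1}+\half\delta_{1})^I$ on the {\em cube} $\{\pm1\}^I$,
where $I$ is countable (possibly finite or empty) and $m$ is the majority in
each entry. A measure on $M$ is {\em cubical} if it is the image of $\lambda$
under an injective continuous median morphism $\{\pm1\}^I\to M$.

The purpose of this note is to give a short, self-contained proof of their
classification theorem. As in \cite{bt21}, {\em sclocc} stands for second
countable, locally open-convex and compact (see Definition~\ref{def:sclocc}).

\begin{mainthm}[{\cite[Theorem A]{bt21}}] \label{thm:main}
If $M$ is a sclocc median algebra and $\mu\in\Prob(M)$ is balanced, then $\mu$
is cubical.
\end{mainthm}

By a {\em coordinate} on a topological median algebra we mean a non-constant
continuous median morphism to $\{\pm1\}$. If $f$ is a coordinate, so is $-f$.
We split Theorem~\ref{thm:main} into two statements about coordinates.

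\begin{proposition} \label{prop:separate}
Let $\mu$ be a balanced measure on a sclocc median algebra. Then $\supp(\mu)$ is
a median subalgebra, and the coordinates on $\supp(\mu)$ separate its points.
\end{proposition}

\begin{proposition} \label{prop:independent}
Let $\mu$ be a fully supported balanced measure on a sclocc median algebra, and
let $f_1,\dots,f_n$ be coordinates with $f_i\neq\pm f_j$ for $i\neq j$. Then
$(f_1,\dots,f_n)_*\mu$ is the uniform measure on $\{\pm1\}^n$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A closed subalgebra of $M$ is again sclocc, so by
Proposition~\ref{prop:separate} we may assume that $M=\supp(\mu)$.
Let $(f_i)_{i\in I}$ consist of one coordinate from each pair $\{f,-f\}$.
The set $I$ is countable, since a second countable compact space has only
countably many clopen subsets. The continuous morphism
$\iota=(f_i)_{i\in I}:M\to\{\pm1\}^I$ is injective by
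Proposition~\ref{prop:separate}, and $\iota_*\mu=\lambda$ by
Proposition~\ref{prop:independent}. Its image is compact and has full
$\lambda$-measure, so it is the whole cube. Hence $\iota^{-1}$ is an injective
continuous morphism and $\mu=(\iota^{-1})_*\lambda$.
\end{proof}

We recall the application for which the theorem was proved.

\begin{maincor}[\cite{bt21}]
A locally compact amenable group $G$, acting continuously by automorphisms on a
non-empty sclocc median algebra $M$, preserves a cube in $M$.
\end{maincor}

The deduction is that of \cite{bt21}: the continuous map $\Phi$ has a fixed point
in the non-empty compact convex set $\Prob(M)^G$, and one takes its support.

The only earlier proof of Theorem~\ref{thm:main} that we know of is the original
one; the sequel \cite{bt23} quotes the theorem from \cite{bt21}.
That proof separates closed convex sets by means of gate-projections, relying on
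\cite{fio20}, and recognizes the support as a cube through a transversality
criterion for walls. It then identifies the measure by counting triples with a
prescribed median, which requires solving a four-dimensional linear recurrence.
None of these three steps is needed here. Gates are replaced by a minimal cover
of $M$ by half-spaces, the count is replaced by the expansion of one product, and
the cube structure of the support is a by-product of independence.

Several ideas are retained from \cite{bt21}, and are proved again below. These
are the passage to the support, the use of a maximal open convex set, the
observations that a half-space has measure $0$, $\half$ or $1$ and that two open
half-spaces of measure $\half$ which cover the support are disjoint, and the
reduction by induction to a cubic equation. Half-spaces of measure $\half$ were
used earlier for cube complexes, see \cite[\S4]{cfi16} and the account in
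\cite{fer24}. Our covering lemma is a form of Helly's theorem
\cite[Theorem 2.2]{rol98}. Expanding the majority as a polynomial is a standard
device in the analysis of Boolean functions, see \cite[Chapter 1]{od14}, and see
\cite[Appendix D]{cfmms21} for Fourier analysis applied to maps which
approximately preserve the majority.

In \S\ref{sec:review} we fix our terminology, and in \S\ref{sec:topological} we
construct open half-spaces. Propositions~\ref{prop:separate} and
\ref{prop:independent} are proved, independently of each other, in
\S\ref{sec:support} and \S\ref{sec:independent}.

\section{Background on Median Algebras} \label{sec:review}

The operation $m:M^3\to M$ of a {\em median algebra} is required to be symmetric
in its three arguments and to satisfy $m(x,x,y)=x$ and
\begin{equation} \label{eq:axiom}
m(m(x,y,z),u,v)=m(x,m(y,u,v),m(z,u,v)).
\end{equation}
A {\em median morphism} is a map which commutes with $m$.

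A set $C\subset M$ is {\em convex} if for all $x,y\in C$ it contains the
{\em interval} $[x,y]=\{u\mid m(x,y,u)=u\}$. The axioms give
$m(m(z,x,y),x,y)=m(z,x,y)$, so that $[x,y]=\{m(x,y,z)\mid z\in M\}$.
Convexity of $C$ therefore means:
\begin{center}
{\em if two out of three points lie in $C$, then so does their median.}
\end{center}
A {\em half-space} is a set $\h$ such that both $\h$ and $\h^*=M\setminus\h$ are
convex and non-empty. Equivalently, the function which equals $1$ on $\h$ and
$-1$ on $\h^*$ is a non-constant morphism $M\to\{\pm1\}$.
Every morphism $f:M\to\{\pm1\}$ satisfies
\begin{equation} \label{eq:majority}
2f(m(x,y,z))=f(x)+f(y)+f(z)-f(x)f(y)f(z).
\end{equation}
Indeed, by symmetry we may assume that $f(x)=f(y)$, and then both sides equal
$2f(x)$.

\begin{lemma}[Helly property] \label{lem:cover}
If finitely many half-spaces cover $M$, then two of them do.
\end{lemma}

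\begin{proof}
Let $\h_1,\dots,\h_n$ be a minimal subcover and suppose that $n\geq3$. For
$j=1,2,3$, minimality gives a point $z_j$ which lies in $\h_j$ and in no other
$\h_i$. Each $\h_i^*$ contains at least two of these three points, hence contains
$m(z_1,z_2,z_3)$. So this point is not covered, a contradiction.
\end{proof}

\section{Topological Median Algebras} \label{sec:topological}

\begin{definition} \label{def:sclocc}
A median algebra is {\em topological} if it carries a Hausdorff topology making
$m$ continuous. It is {\em locally open-convex} if the open convex sets form a
basis of this topology, and {\em sclocc} if in addition it is second countable
and compact.
\end{definition}

The following lemma is a version of \cite[Proposition 3.5]{bt21}, and a
topological form of the classical separation theorem \cite[Theorem 2.8]{rol98}.

\begin{lemma} \label{lem:open}
Let $U$ and $V$ be disjoint non-empty convex subsets of a topological median
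algebra $M$, with $U$ open. Then some open half-space contains $U$ and misses $V$.
\end{lemma}

\begin{proof}
By Zorn's lemma there is a maximal open convex set $\h$ which contains $U$ and
misses $V$. To see that its complement is convex, we fix $u\in\h$ and show that
$u\notin[x,v]$ whenever $x,v\notin\h$. For $v\in M$ put
\[ \h_v=\{x\in M\mid m(x,u,v)\in\h\}, \]
and note that $x\in\h_v$ if and only if $v\in\h_x$.
The set $\h_v$ is open. Since $\h$ is convex, $\h_v$ contains $\h$ and, by
\eqref{eq:axiom}, is convex. By maximality, $\h_v=\h$ whenever $\h_v$ misses $V$.

If $w\in V$, then $\h_w$ misses $V$ by the convexity of $V$, so $\h_w=\h$.
Now let $v\notin\h$. For every $w\in V$ we have $v\notin\h_w$, that is,
$w\notin\h_v$. So $\h_v=\h$ as well. Thus for $x\notin\h$ we get
$m(x,u,v)\notin\h$, and in particular $m(x,u,v)\neq u$.
\end{proof}

\section{Coordinates on the support of a balanced measure} \label{sec:support}

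From now on $\mu$ is a balanced measure on a sclocc median algebra $M$.

\begin{lemma} \label{lem:half}
A Borel half-space $\h$ with $0<\mu(\h)<1$ has measure $\half$.
\end{lemma}

\begin{proof}
The morphism $f:M\to\{\pm1\}$ defined by $\h$ has mean $c=2\mu(\h)-1$.
Integrating \eqref{eq:majority} against $\mu^3$ gives $2c=3c-c^3$.
As $|c|<1$, we get $c=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:separate}]
Being continuous, $m$ maps $\supp(\mu)^3=\supp(\mu^3)$ into
$\supp(m_*\mu^3)=\supp(\mu)$. So the support is a closed subalgebra, and we may
assume that it is all of $M$.

Fix $x\neq y$ in $M$, and consider the open half-spaces of measure $\half$ which
do not contain both $x$ and $y$. These cover $M$. Indeed, given $z\in M$, choose
$z'\in\{x,y\}$ different from $z$, and disjoint open convex sets $U\ni z$ and
$V\ni z'$. Lemma~\ref{lem:open} gives an open half-space which contains $U$ and
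misses $V$. Both $U$ and $V$ have positive measure, so this half-space has
measure $\half$ by Lemma~\ref{lem:half}.

By compactness and Lemma~\ref{lem:cover}, two of these half-spaces, $\h_1$ and
$\h_2$, cover $M$. The open set $\h_1\cap\h_2$ has measure $\half+\half-1=0$, so
it is empty. The function which equals $1$ on $\h_1$ and $-1$ on $\h_2$ is
therefore a coordinate. It separates $x$ from $y$, because neither $\h_1$ nor
$\h_2$ contains both points.
\end{proof}

\section{Independence of the coordinates} \label{sec:independent}

\begin{proof}[Proof of Proposition~\ref{prop:independent}]
For $S\subset\{1,\dots,n\}$ write $f_S=\prod_{i\in S}f_i$ and
$c_S=\int f_S\,d\mu$, so that $c_\varnothing=1$. It suffices to show that $c_S=0$
for all $S\neq\varnothing$, since then, for every $\epsilon\in\{\pm1\}^n$,
\[ \mu\{f_1=\epsilon_1,\dots,f_n=\epsilon_n\}
   =\int\prod_{i=1}^n\frac{1+\epsilon_if_i}{2}\,d\mu=2^{-n}. \]

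Suppose otherwise, and let $S$ be a minimal non-empty set with $c_S\neq0$.
Put $k=|S|$. Multiplying the identities \eqref{eq:majority} for the morphisms
$f_i$, $i\in S$, gives
\[ 2^kf_S(m(x,y,z))
   =\sum_{S=A\sqcup B\sqcup C\sqcup D}
     (-1)^{|D|}f_{A\cup D}(x)\,f_{B\cup D}(y)\,f_{C\cup D}(z), \]
where $A,B,C,D$ record which of the four summands is taken from each factor.
We integrate against $\mu^3$. As $\mu$ is balanced, we obtain
\[ 2^kc_S=\sum_{S=A\sqcup B\sqcup C\sqcup D}
     (-1)^{|D|}c_{A\cup D}\,c_{B\cup D}\,c_{C\cup D}. \]
By the minimality of $S$, a term is non-zero only if each of $A\cup D$,
$B\cup D$ and $C\cup D$ is either empty or equal to $S$.
If $D=\varnothing$, this means that one of $A,B,C$ equals $S$ and the other two
are empty. If $D\neq\varnothing$, all three sets must equal $S$, and hence so
must their intersection $D$. Only four terms remain:
\begin{equation} \label{eq:cubic}
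2^kc_S=3c_S+(-1)^kc_S^3.
\end{equation}
Thus $|2^k-3|=c_S^2\leq1$, which forces $k\in\{1,2\}$ and $c_S=\pm1$.
So $f_S$ is constant almost everywhere, and hence everywhere, because it is
continuous and $\mu$ is fully supported. For $k=1$ this says that some $f_i$ is
constant, and for $k=2$ that $f_i=\pm f_j$ for some $i\neq j$. Both are excluded
by assumption.
\end{proof}

We remark that the substitution $c_S=2t-1$ turns \eqref{eq:cubic} into the fixed
point equation of the cubic polynomial which is found by enumeration in
\cite[Lemma 5.1]{bt21}.

\end{document}
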